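\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypo}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ds}{\partial_s}
\newcommand{\dt}{\partial_t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\bH}{\mathbb H}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\esssup}{ess\,sup}

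\title{From transient cross-links between inextensible filaments\\ to the Filament Based Lamellipodium Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Filament Based Lamellipodium Model was obtained by Oelz and Schmeiser as the formal limit of a network of actin filaments held by short-lived elastic bonds. Rigorous versions of this limit have been restricted to problems without cross-links. We prove it for a planar network with bending, exact inextensibility, treadmilling, adhesions, an elastic membrane, and cross-links which form at the moving crossing points and resist both stretching and twisting. The bond lifetime $\e$ goes to zero, while the number of filaments stays fixed or goes to infinity at an arbitrary rate. On any time interval, a subsequence converges to a weak solution of the friction model. No symmetry or smallness is assumed, and crossings may appear, disappear or become tangential. As a consequence, the friction model has weak solutions on arbitrary time intervals for general initial distributions of filaments. In our setting the filaments have equal length, the membrane bounds the convex hull of their tips, and the creation of cross-links saturates and decreases with the twisting energy. The proof rests on a binding free energy for pairs of filaments, on a curvature bound that is sublinear in the load, and on expressing the cross-link friction through the motion of the crossing points.
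\end{abstract}

\section{Introduction}

Many cells crawl by means of a lamellipodium, a thin sheet of actin filaments which are tied to the substrate and to each other by proteins with a short lifetime. The Filament Based Lamellipodium Model (FBLM) of Oelz, Schmeiser and Small \cite{OSS,OS1,MOSS} starts from this microscopic picture. At each time the filaments minimize an elastic energy, which depends on their past positions through the bonds that are still alive. When the lifetime $\e$ of the bonds goes to zero, the memory terms formally turn into friction with the substrate, friction between crossing filaments, and a torque at the crossings.

The justification of this limit has been pursued on reduced problems. Mili\v si\'c and Oelz treated a single binding site \cite{MO1} and a scalar equation with diffusion \cite{MO2}. In \cite{Mil}, which is the starting point of this work, Mili\v si\'c added a pointwise non-convex constraint and obtained the harmonic map heat flow in one space dimension. Mili\v si\'c and Souplet \cite{MS} studied a fourth order equation for one filament, with a penalization in place of inextensibility. In all these works the bonds join the moving object to a fixed substrate. For the limit model, Oelz and Schmeiser proved local in time existence under rotational symmetry \cite{OS2}, and Oelz studied a single inextensible filament \cite{Oel}. The recent paper \cite{ABS} notes that analytical results are available only for strongly simplified submodels. A related derivation for rigid fibers linked at their intersections \cite{DDP} is formal. To our knowledge there is no convergence result with cross-links, and no existence result for the cross-linked model without symmetry.

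Cross-links raise three difficulties. First, they are created at points that depend on the unknown, with a twisting energy of order one and at a rate of order $1/\e$. The dissipation inequality of \cite{Mil} then has a source of order $1/\e$. We cancel it by a binding free energy, up to the product of a curvature and an elongation (Lemma \ref{lem.compare}). The first integral of the elastica shows that this remainder is absorbed by the dissipation (Lemma \ref{lem.moment}). Second, the energy controls only an average over the filaments, and nothing relates neighbouring filaments. We obtain compactness for each filament from its own dissipation, and use empirical measures on path space, as is usual for mean field limits \cite{Szn}. Third, the limiting friction involves velocities at single points, whereas the velocity is only square integrable. We show that the \emph{relative} velocity at a crossing is well defined, and that it is the limit of the rescaled elongations (Proposition \ref{prop.cross}).

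Let us describe the model. There are $N$ filaments of length $L$ in the plane, and we set $J:=[-L,0]$. Filament $i$ grows at its barbed end and shrinks at its pointed end, with speed $v_i\in[0,\bar v]$. Given $T>0$, we index its monomers by $\sigma\in I:=[-L,\bar vT]$ and denote their positions by $z_i(\sigma,t)$. At time $t$ the filament is the part $\sigma\in J+v_it^+$, where $t^+:=\max(t,0)$. It is parametrized by
\[
F_i(s,t):=z_i(s+v_it^+,t),\qquad s\in J .
\]
We use the same formula whenever $s+v_it^+\in I$. Only the part $s\in J$ forms bonds. Thus monomers that are not yet polymerized carry no load, and the bonds left on depolymerized ones break at the usual rate. The admissible curves are
\[
\cA:=\{w\in H^2(I;\R^2):\ |w'|=1\},\qquad w'=(\cos\theta_w,\sin\theta_w).
\]
The network is frozen in a given state $z^0$ for $t<0$, and afterwards
\begin{equation}\label{eq.min}
z(t)\in\argmin_{w\in\cA^N}\cE_t(w),
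\end{equation}
where
\begin{equation}\label{eq.energy}
\cE_t(w):=\frac1{2N}\sum_i\int_I|w_i''|^2d\sigma+\cM\big((w_i(v_it))_i\big)
+\sum_{X\in\{A,C\}}\int_0^\infty\rho^X(a)\,\cB^X(w,t-\e a)\,da .
\end{equation}
The term $\cM$ is the energy of the membrane, a rubber band around the barbed ends. The variable $a$ is the age of a bond, and $\rho^A,\rho^C$ are the age profiles of adhesions and cross-links. The bonds created at time $r$ have the energies
\begin{align}
\cB^A(w,r)&:=\frac1{2\e N}\sum_i\int_{J+v_ir^+}|w_i(\sigma)-z_i(\sigma,r)|^2d\sigma,\label{eq.BA}\\
\cB^C(w,r)&:=\frac1{2N^2}\sum_{i,j}\sum_{c\in\cC_{ij}(r)}\gamma_c\Big\{\frac{\kappa^S}{2\e}|w_i(\sigma_c)-w_j(\sigma_c')|^2+\kappa^TW\big(\theta_{w_i}(\sigma_c)-\theta_{w_j}(\sigma_c')\big)\Big\}.\label{eq.BC}
\end{align}
Here $\cC_{ij}(r)$ is the set of crossings $c=(s_c,s_c')\in J^2$, defined by $F_i(s_c,r)=F_j(s_c',r)$. The linked monomers are $\sigma_c:=s_c+v_ir^+$ and $\sigma_c':=s_c'+v_jr^+$. The function $W$ is the twisting energy and $\gamma_c\in[0,1]$ is the creation rate, defined in Section \ref{sec.hypo}.

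We prove in Theorem \ref{thm.main} that, as $\e\to0$ and whatever the behaviour of $N$, the relabelled filaments converge along a subsequence to a family $(F_\alpha)_{\alpha\in(0,1)}$ solving
\begin{equation}\label{eq.limit}
\left\{\begin{aligned}
&\mu^AD_tF_\alpha+\ds^4F_\alpha-\ds(\lambda_\alpha\ds F_\alpha)\\
&\qquad+\int_0^1\sum_{c\in\cC_{\alpha\beta}(t)}\gamma_c\Big\{\mu^SR_c\,\delta_{s_c}-\mu^TW'(\varphi_c)\,\ds\big(\ds F_\alpha^\perp\delta_{s_c}\big)\Big\}d\beta=0,\\
&|\ds F_\alpha|=1,\qquad \ds^2F_\alpha=0\ \text{ at }s=-L\text{ and }s=0,\\
&\ds^3F_\alpha-\lambda_\alpha\ds F_\alpha=0\ \text{ at }s=-L,\qquad \ds^3F_\alpha-\lambda_\alpha\ds F_\alpha=p_\alpha\ \text{ at }s=0,\\
&(p_\alpha(t))_\alpha\in\partial\cM\big((F_\alpha(0,t))_\alpha\big).
\end{aligned}\right.
\end{equation}
In this system $D_t=\dt-v_\alpha\ds$ is the material derivative, $\lambda_\alpha$ is the multiplier of the constraint, and $\varphi_c$ and $R_c$ are the angle and the relative velocity of the two filaments at the crossing $c$. The coefficients are
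\[
\mu^A:=\int_0^\infty a\rho^A\,da,\qquad \mu^S:=\kappa^S\int_0^\infty a\rho^C\,da,\qquad\mu^T:=\kappa^T\int_0^\infty\rho^C\,da .
\]
When the filaments form two locally parallel families and each pair crosses at most once, the first equation is that of the FBLM \cite[Section 2]{MOSS}; see Remark \ref{rem.fblm}.

Our setting differs from that of \cite{OS1} in the following respects. The filaments have the same length and their speeds do not depend on time. The off-rates depend only on age. Adhesions are created at a constant rate, and the saturation of cross-links is instantaneous instead of being governed by a renewal condition. The membrane follows the convex hull of the barbed ends, which are not tethered to it. The additional mechanisms of \cite{MOSS}, such as pressure and branching, are not included. Finally, we prove neither uniqueness for \eqref{eq.limit} nor regularity with respect to $\alpha$.

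Section \ref{sec.hypo} contains the hypotheses and the notions of solution. In Section \ref{sec.apriori} we prove estimates that are uniform in $\e$ and $N$. They yield compactness in Section \ref{sec.compact}. In Section \ref{sec.conv} we pass to the limit in each term and conclude.

\section{Notations and hypotheses}\label{sec.hypo}

We write $(x_1,x_2)^\perp:=(-x_2,x_1)$ and $\cX:=C([0,T];C^1(J;\R^2))$, and $\|f\|$ is the total variation of a measure $f$. For two unit speed curves $F,G\in C^1(J;\R^2)$ we set $H(s,s'):=F(s)-G(s')$. A crossing is a zero $c=(s_c,s_c')$ of $H$ in $J^2$, and its angle is $\varphi_c:=\theta_F(s_c)-\theta_G(s'_c)$. The matrix $\nabla H(c)$ has unit columns and $|\det\nabla H(c)|=|\sin\varphi_c|$.

\begin{hypo}\label{hypo.bonds}
We have $\kappa^S>0$ and $\kappa^T\ge0$, and the following holds.
\begin{enumerate}
\item[(i)] For $X\in\{A,C\}$, the function $\rho^X\in C^1([0,\infty))$ is positive and $(\rho^X)'=-\zeta^X\rho^X$, with $0<\zeta_{\min}\le\zeta^X(a)\le\zeta_{\max}$.
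\item[(ii)] $W\in C^1(\R)$ is even and $2\pi$-periodic, and $\chi:\R^2\to\R$ is symmetric, bounded and Lipschitz. There is $\delta_0\in(0,1)$ such that, with $J_0:=[-L+\delta_0,-\delta_0]$,
\[
\chi(s,s')-W(\varphi)\le0\qquad\text{if }\ |\sin\varphi|\le\delta_0\ \text{ or }\ (s,s')\notin J_0^2 .
\]
\end{enumerate}
\end{hypo}

We call $b_c:=\chi(c)-W(\varphi_c)$ the affinity of the crossing $c$. By (ii), it is positive only at transversal crossings away from the ends. The crossings in $J_0^2$ with $|\sin\varphi_c|\ge\delta_0$ form a compact set of isolated points, so only finitely many affinities are positive. The rates $\gamma_c$ are defined as the unique minimizer in
\begin{equation}\label{eq.rule}
\Psi(F,G):=\min\Big\{\sum_c\big(\tfrac12\gamma_c^2-b_c\gamma_c\big):\ \gamma_c\ge0,\ \sum_c\gamma_c\le1\Big\},
\end{equation}
among finitely supported families indexed by the crossings. They vanish where $b_c\le0$, and $(\gamma_c)$ is the Euclidean projection of $(b_c)$ onto the constraint set. For a single crossing, $\gamma_c=\min(1,b_c^+)$. Thus twisted links form less easily, and a pair of filaments has a bounded capacity however often it crosses. We call $\Psi$ the binding free energy and set $\Gamma(F,G):=\sum_c\gamma_c\delta_c$.

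\begin{remark}\label{rem.fblm}
Let $\Sigma\subset(0,\pi)$ be a compact interval containing the preferred angle $\varphi_0$. Take $W\ge0$ with $W(\varphi)=\frac12(|\varphi|-\varphi_0)^2$ for $|\varphi|\in\Sigma$. Let $\chi$ be equal to $1+\max_\Sigma W$ except near the ends, where it decreases to $0$, and take $W\geq\max\chi$ near $0$ and $\pi$. Then a single crossing away from the ends with $|\varphi_c|\in\Sigma$ has $\gamma_c=1$. The integral in \eqref{eq.limit} becomes the cross-link term of \cite[(6)]{MOSS} with $\eta\equiv1$. The two families need not be distinguished, since filaments that do not cross are not linked.
\end{remark}

For $x\in L^2((0,1);\R^2)$ and given $\kappa^M,\ell_0>0$, we set
\[
\ell(x):=\int_{S^1}\esssup_\alpha\,(\omega\cdot x_\alpha)\,d\omega,\qquad \cM(x):=\frac{\kappa^M}2\big((\ell(x)-\ell_0)^+\big)^2 .
\]
By Cauchy's formula, $\ell(x)$ is the perimeter of the convex hull of the essential range of $x$. It is the length of the leading edge when the barbed ends fill a closed convex curve. The functional $\cM:L^2\to[0,\infty]$ is convex and lower semicontinuous, and depends only on the distribution of $x$. We identify $(x_i)\in(\R^2)^N$ with a step function, and use on $(\R^2)^N$ the scalar product $\frac1N\sum_ix_i\cdot y_i$. Note that $|\ell(x)-\ell(y)|\le2\pi\max_i|x_i-y_i|$.

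\begin{hypo}\label{hypo.data}
The initial filaments $F_i^0\in W^{2,\infty}(J;\R^2)$ have unit speed, and
\[
\max_i\|F_i^0\|_{L^\infty}+\frac1N\sum_i\|\ds^2F_i^0\|_{L^\infty}^4\le C_0 .
\]
The curve $z_i^0\in\cA$ is the extension of $F_i^0$ by a straight segment.
\end{hypo}

As in \cite[Section 3]{Mil}, we allow the minimization to be performed at discrete times. We treat both cases together. For $h>0$ let $t_h:=h\lfloor t/h\rfloor$, and for $h=0$ let $t_h:=t$.

\begin{definition}\label{def.micro}
Let $0\le h\le\e\le1$. A \emph{solution with step $h$} is a bounded Borel map $z:(-\infty,T]\to\cA^N$ such that $z(t)=z^0$ for $t<0$ and, for every $t\in[0,T]$, $z(t)=z(t_h)$ minimizes $\cE_{t_h}$ on $\cA^N$.
\end{definition}

Next we give a meaning to $R_c$. Let $F_\alpha,F_\beta\in\cX$ have unit speed. By Lemma \ref{lem.cont} below, a crossing with $\gamma_c>0$ lies on a unique local continuous branch $c(t)=(s(t),s'(t))$. Where this branch is differentiable, we set
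\begin{equation}\label{eq.R}
R_c:=-(\dot s+v_\alpha)\,\ds F_\alpha(s,t)+(\dot s'+v_\beta)\,\ds F_\beta(s',t).
\end{equation}
Since $F_\alpha(s(t+\delta),t+\delta)=F_\beta(s'(t+\delta),t+\delta)$, the mean value formula gives
\[
R_c=\lim_{\delta\to0}\frac{F_\alpha(s-v_\alpha\delta,t+\delta)-F_\beta(s'-v_\beta\delta,t+\delta)}{\delta}.
\]
So $R_c$ is the relative velocity of the two monomers that meet at the crossing, and it is a Borel function of its arguments. For smooth filaments, $R_c=D_tF_\alpha(s,t)-D_tF_\beta(s',t)$.

\begin{definition}\label{def.limit}
A \emph{weak solution} of \eqref{eq.limit} consists of a measurable map $\alpha\mapsto(F_\alpha,v_\alpha)\in\cX\times[0,\bar v]$ and of $p\in L^2((0,1)\times(0,T);\R^2)$ with the following properties.
\begin{enumerate}
\item[(a)] $F$ is bounded, $|\ds F_\alpha|=1$, and
\[
\sup_{t}\int_0^1\|\ds^2F_\alpha(t)\|_{L^2}^2d\alpha+\int_0^1\!\!\int_0^T\big(\|\dt F_\alpha\|_{L^2}^2+\|\ds^2F_\alpha\|_{L^\infty}^4\big)dt\,d\alpha<\infty .
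\]
\item[(b)] For a.e. $(\alpha,\beta)$, the branches of crossings with $\gamma_c>0$ are locally $H^1$ in $t\in(0,T)$. The function $\sum_{c\in\cC_{\alpha\beta}(t)}\gamma_c|R_c|^2$ is integrable with respect to $(\alpha,\beta,t)$.
\item[(c)] $(p_\alpha(t))_\alpha\in\partial\cM((F_\alpha(0,t))_\alpha)$ in $L^2((0,1);\R^2)$ for a.e. $t$.
\item[(d)] For a.e. $\alpha$, all $\xi\in C^1([0,T];\R^2)$ and all $\psi\in C^1(J\times[0,T])$, with $\theta_\alpha$ the tangent angle of $F_\alpha$ and $\Phi(s,t):=\xi(t)+\int_0^s\psi\,\ds F_\alpha^\perp$,
\begin{multline}\label{eq.weak}
\int_0^T\Big\{\int_J\big(\ds\theta_\alpha\,\ds\psi+\mu^AD_tF_\alpha\cdot\Phi\big)ds+p_\alpha\cdot\xi\\
+\int_0^1\sum_{c\in\cC_{\alpha\beta}(t)}\gamma_c\big(\mu^SR_c\cdot\Phi(s_c,t)+\mu^TW'(\varphi_c)\psi(s_c,t)\big)d\beta\Big\}dt=0 .
\end{multline}
\end{enumerate}
\end{definition}

The functions $\Phi$ are the variations that preserve inextensibility. The multiplier $\lambda_\alpha$ is recovered in Proposition \ref{prop.strong}.

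From now on Assumptions \ref{hypo.bonds} and \ref{hypo.data} are in force. Constants $C$ depend on $T$, $C_0$ and the fixed parameters, but not on $\e$, $h$ or $N$.

\section{Existence of minimizers and \emph{a priori} estimates}\label{sec.apriori}

\subsection{Continuity of the creation rates and existence}

\begin{lemma}\label{lem.cont}
Endow the pairs of unit speed curves with the $C^1$ topology.
\begin{enumerate}
\item[(i)] Let $c_0$ be a crossing of $(F,G)$, interior to $J^2$, with $\sin\varphi_{c_0}\ne0$, and let $\bH_0:=\nabla H(c_0)$. For every small closed disc $Q$ centred at $c_0$ there is a neighbourhood of $(F,G)$ in which each pair satisfies $|\bH_0^{-1}\nabla H-\mathrm{Id}|\le\frac12$ on $Q$ and has exactly one crossing in $Q$. This crossing is interior to $Q$ and depends continuously on the pair.
\item[(ii)] The measure $\Gamma(F,G)$ depends continuously on the pair for the narrow topology. The rate $\gamma_c$ of the crossing in \textup{(i)} is continuous as well.
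\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (i) follows from the continuity of $\nabla H$. It shows that $x\mapsto x-\bH_0^{-1}H(x)$ is a $\frac12$-contraction on $Q$. For pairs close to $(F,G)$ the vector $H(c_0)$ is small, so this map sends $Q$ into its interior. The contraction principle gives (i).

For (ii), let $Z$ be the finite set of crossings of $(F,G)$ in $J_0^2$ with $|\sin\varphi_c|\ge\delta_0$. Surround its points by disjoint discs as in (i). By compactness, for pairs close to $(F,G)$ all crossings of positive affinity lie in these discs. Each disc contains one crossing, whose position and affinity are continuous. The rates are the projection of this continuous vector of $\R^Z$ onto a fixed convex set, so they are continuous. The last claim follows by testing $\Gamma$ with a cut-off function.
\end{proof}

\begin{proposition}\label{prop.exist}
For every $h\in(0,\e]$ there is a solution with step $h$.
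\end{proposition}

\begin{proof}
The functional $\cE_{kh}$ depends only on the values $z(r)$ for $r<kh$, and it is well defined by Lemma \ref{lem.cont}. The twisting term is bounded because $\sum_c\gamma_c\le1$. The bending and adhesion terms bound any minimizing sequence in $H^2$, so a subsequence converges weakly in $H^2$ and strongly in $C^1$. The bending term is lower semicontinuous, and the other terms and the constraint pass to the limit. We obtain a minimizer $z(kh)$ and proceed by induction on $k$.
\end{proof}

We do not claim existence for $h=0$. All that follows applies to every solution with step $h\geq0$.

\subsection{The Euler--Lagrange equations and the curvature}

Let $z$ be a solution and $\theta_i$ the tangent angle of $z_i$. In integrals with respect to $a$ we always write $r:=t-\e a$. For $c\in\cC_{ij}(r)$, the elongation and the angle of the link at time $t$ are
\[
S_c^t:=z_i(\sigma_c,t)-z_j(\sigma_c',t),\qquad\varphi_c^t:=\theta_i(\sigma_c,t)-\theta_j(\sigma_c',t).
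\]
We define the dissipations
\begin{gather*}
d_i^A(t):=\int_0^\infty\!\rho^A\!\int_{J+v_ir^+}\frac{|z_i(\sigma,t)-z_i(\sigma,r)|^2}{\e^2}d\sigma\,da,\qquad
d_{ij}(t):=\int_0^\infty\!\rho^C\!\sum_{c\in\cC_{ij}(r)}\gamma_c\frac{|S_c^t|^2}{\e^2}da,\\
d_i:=d_i^A+\frac1N\sum_jd_{ij},\qquad D:=\frac1N\sum_id_i,
\end{gather*}
and we set $K_i(t):=1+\|z_i''(t)\|_{L^\infty(I)}$, with value $K_i^0$ for $t<0$. The force and the torque of the bonds on filament $i$ are described by the following measures on $I$:
\begin{align*}
f_i(t)&:=\int_0^\infty\rho^A\,\mathbf 1_{J+v_ir^+}\frac{z_i(t)-z_i(r)}\e\,da\;d\sigma+\frac{\kappa^S}N\sum_j\int_0^\infty\rho^C\sum_{c\in\cC_{ij}(r)}\gamma_c\frac{S_c^t}\e\,\delta_{\sigma_c}\,da,\\
m_i(t)&:=\frac{\kappa^T}N\sum_j\int_0^\infty\rho^C\sum_{c\in\cC_{ij}(r)}\gamma_cW'(\varphi_c^t)\,\delta_{\sigma_c}\,da .
\end{align*}
Since $\sum_c\gamma_c\le1$, the Cauchy--Schwarz inequality gives
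\begin{equation}\label{eq.load}
\|f_i(t)\|^2\le Cd_i(t),\qquad\|m_i(t)\|\le C .
\end{equation}
On $[t_h,t]$ the network does not move. The bonds created during this interval are therefore not stretched, and the weights of the older ones change by a factor $1+O(h/\e)$. Hence
\begin{equation}\label{eq.step}
d_i(t_h)\le Cd_i(t),\qquad\|f_i(t)-f_i(t_h)\|+\|m_i(t)-m_i(t_h)\|\le C\frac h\e\big(1+\sqrt{d_i(t)}\big).
\end{equation}

\begin{lemma}\label{lem.EL}
Let $x_i(t):=z_i(v_it_h,t)$, and let $p_i(t):=-f_i(t_h)(I)$ be the opposite of the total bond force. Then $(p_i(t))_i\in\partial\cM((x_i(t))_i)$ and $|p_i(t)|^2\le Cd_i(t)$. For every $\psi\in H^1(I)$ and every $\Phi$ with $\Phi'=\psi\,z_i'(t)^\perp$,
\begin{equation}\label{eq.EL}
\int_I\theta_i'\psi'\,d\sigma+\int_I\Phi\cdot df_i(t_h)+\int_I\psi\,dm_i(t_h)+p_i(t)\cdot\Phi(v_it_h)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $w_i\in\cA$ by the point $w_i(v_it_h)$ and the angle $\theta_{w_i}\in H^1(I)$. In these variables $\cM$ depends only on the points, and the rest of $\cE_{t_h}$ is differentiable. Varying $\theta_i$ in the direction $\psi$ gives \eqref{eq.EL} when $\Phi(v_it_h)=0$. Here the pairs $(i,j)$ and $(j,i)$ contribute equally, since $W$ is even and $\chi$ is symmetric. With respect to the points, the differentiable part has gradient $(f_i(t_h)(I))_i$, and minimality gives the inclusion. For constant $\Phi$ and $\psi=0$, \eqref{eq.EL} is the definition of $p_i$. The bound follows from \eqref{eq.load} and \eqref{eq.step}.
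\end{proof}

Moment balance bounds the curvature linearly in the load. This is not enough for our purpose. The classical first integral of the elastica, adapted to loads that are measures, gives a square root.

\begin{lemma}\label{lem.moment}
Let $w\in H^2([-L,l];\R^2)$ have unit tangent $\tau$ and angle $\theta$. Let $f$ and $m$ be a vector and a scalar measure on $[-L,l]$ such that
\[
\int\theta'\psi'\,d\sigma+\int\Phi\cdot df+\int\psi\,dm=0\qquad\text{whenever }\psi\in H^1,\ \Phi'=\psi\tau^\perp .
\]
Set $\mathsf f(\sigma):=f([-L,\sigma])$, $\mathsf m(\sigma):=m([-L,\sigma])$ and $M(\sigma):=\int_{-L}^\sigma\mathsf f\cdot\tau^\perp$. Then $\mathsf f(l)=0$, $\mathsf m(l)=M(l)$, and
\[
\theta'=\mathsf m-M\ \text{ a.e.},\qquad \|M\|_{L^\infty}^2\le\big(4+2(l+L)\|m\|\big)\|f\| .
\]
\end{lemma}

\begin{proof}
Constant $\Phi$ give $\mathsf f(l)=0$. Fubini's theorem then turns the hypothesis into
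\[
\int(\theta'+M-\mathsf m)\psi'\,d\sigma+\big(\mathsf m(l)-M(l)\big)\psi(l)=0,
\]
which proves the identities. Since $\tau'=\theta'\tau^\perp$, we have
\[
\tfrac12(M^2)'=(\mathsf m-\theta')\,\mathsf f\cdot\tau^\perp=\mathsf m\,\mathsf f\cdot\tau^\perp-\mathsf f\cdot\tau' .
\]
The first term is at most $\|m\|\|f\|$. The integral of the second one is controlled by
\[
\Big|\int_{-L}^\sigma\mathsf f\cdot\tau'\Big|=\Big|\int_{[-L,\sigma]}\big(\tau(\sigma)-\tau(\sigma_1)\big)\cdot df(\sigma_1)\Big|\le2\|f\| .
\]
As $M(-L)=0$, the bound follows.
\end{proof}

We apply this to \eqref{eq.EL}, with $f=f_i(t_h)+p_i(t)\delta_{v_it_h}$. By \eqref{eq.load} and \eqref{eq.step},
\begin{equation}\label{eq.K}
K_i(t)^4\le C\big(1+d_i(t)\big)\qquad\text{for all }t\in[0,T].
\end{equation}

\subsection{The energy estimate}

Let $\Psi_{ij}(t):=\Psi(F_i(t),F_j(t))$. The next lemma compares the links being created with those that break. It does not require crossings to persist between the two times.

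\begin{lemma}\label{lem.compare}
Let $t\in[0,T]$, $r<t$ and $\Lambda:=K_i(t)+K_j(t)+K_i(r)+K_j(r)$. Then
\[
\Psi_{ij}(t)\le\sum_{c\in\cC_{ij}(r)}\gamma_c\Big\{\tfrac12\gamma_c-\chi(c)+W(\varphi_c^t)+C\Lambda|S_c^t|\Big\}+C(t-r).
\]
\end{lemma}

\begin{proof}
We start with a quantitative form of Lemma \ref{lem.cont}(i), valid for the pair $(F_i,F_j)$ at either of the times $r$ and $t$. Let $x\in J_0^2$ be a point, not necessarily a crossing, where $\bH:=\nabla H(x)$ satisfies $|\det\bH|\ge\delta_0$. Then $|\bH^{-1}|\le2/\delta_0$. The closed disc of centre $x$ and radius $\varrho:=\delta_0/(4\Lambda)$ lies in $J^2$, and $|\nabla H-\bH|\le\delta_0/4$ on it. So $y\mapsto y-\bH^{-1}H(y)$ is a $\frac12$-contraction there. Consequently $H$ is injective on the disc. If moreover $\Lambda|H(x)|\le\delta_0^2/32$, then $H$ has a zero at distance at most $4|H(x)|/\delta_0\le\varrho/2$ from $x$.

In particular, distinct crossings of positive rate at time $r$ are more than $\varrho$ apart. For such a crossing $c$, set
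\[
\hat c:=(\sigma_c-v_it,\sigma_c'-v_jt)=c-(t-r^+)(v_i,v_j),\qquad\hat b_c:=\chi(\hat c)-W(\varphi_c^t).
\]
At time $t$ we have $H(\hat c)=S_c^t$. We \emph{keep} $c$ if $\hat b_c>0$ and $\Lambda|S_c^t|\le\delta_0^2/32$. In that case $\hat c\in J_0^2$ and $|\sin\varphi_c^t|>\delta_0$ by Assumptions \ref{hypo.bonds}. Hence there is $\tilde c\in\cC_{ij}(t)$ with $|\tilde c-\hat c|\le4|S^t_c|/\delta_0\le\varrho/2$. Its affinity satisfies $|b_{\tilde c}-\hat b_c|\le C\Lambda|S_c^t|$.

The points $\hat c$ are more than $\varrho$ apart, so $c\mapsto\tilde c$ is injective. Giving the rate $\gamma_c$ to $\tilde c$ therefore defines a competitor in \eqref{eq.rule} at time $t$, and
\[
\Psi_{ij}(t)\le\sum_{c\text{ kept}}\gamma_c\big\{\tfrac12\gamma_c-\hat b_c+C\Lambda|S_c^t|\big\}.
\]
If $c$ is not kept, then $\hat b_c\le0$ or $\Lambda|S_c^t|>\delta_0^2/32$. Since $\hat b_c$ is bounded, the expression in braces is then non-negative, provided $C$ is large. So the sum may be extended to all $c$. We conclude with $|\chi(\hat c)-\chi(c)|\le C(t-r)$.
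\end{proof}

\begin{theorem}\label{thm.energy}
Every solution satisfies, with $\cM(t):=\cM((F_i(0,t))_i)$,
\[
\sup_{t\in[0,T]}\Big\{\frac1N\sum_i\|z_i''(t)\|_{L^2}^2+\cM(t)+\e D(t)\Big\}+\int_0^TD(t)\,dt\le C .
\]
\end{theorem}

\begin{proof}
Set $\tilde\cB^A:=\cB^A$ and
\[
\tilde\cB^C(w,r):=\cB^C(w,r)+\frac{\kappa^T}{2N^2}\sum_{i,j}\sum_{c\in\cC_{ij}(r)}\gamma_c\big(\tfrac12\gamma_c-\chi(c)\big).
\]
Let $\tilde\cE_t$ be the corresponding energy \eqref{eq.energy}. It differs from $\cE_t$ by a bounded term independent of $w$, so it has the same minimizers. Let $e(t):=\tilde\cE_t(z(t))$. The expression in braces in the statement is at most $C(e(t)+C)$. No bond is stretched in $z^0$ at time $0$, hence $e(0)\le\tilde\cE_0(z^0)\le C$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq.envelope}
e(t)\le e(0)+\int_0^t\big(C(1+\cM(t'))+\mathcal R(t')\big)dt',
\end{equation}
where
\[
\mathcal R(t):=\frac1\e\sum_X\int_0^\infty\zeta^X\rho^X\big[\tilde\cB^X(z(t),t)-\tilde\cB^X(z(t),t-\e a)\big]da .
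\]
Let $\mathcal K$ be the closure in $C^1$ of the range of $z$, which is compact. The map $r\mapsto\tilde\cB^X(\cdot,r)\in C(\mathcal K)$ is bounded and measurable by Lemma \ref{lem.cont}. Thus
\[
t\longmapsto\frac1\e\int_{-\infty}^t\rho^X\Big(\frac{t-r}\e\Big)\tilde\cB^X(\cdot,r)\,dr
\]
is Lipschitz with values in $C(\mathcal K)$ and differentiable almost everywhere. Since $\rho^X(0)=\int\zeta^X\rho^X$, its derivative, evaluated at $z(t)$, is the term of index $X$ in $\mathcal R(t)$. For fixed $w\in\cA^N$, the function $t\mapsto\ell((w_i(v_it))_i)$ is $2\pi\bar v$-Lipschitz. It follows that for a.e. $t$,
\[
\limsup_{\delta\downarrow0}\frac{\tilde\cE_{t+\delta}(z(t))-\tilde\cE_t(z(t))}\delta\le C(1+\cM(t))+\mathcal R(t).
\]
If $h>0$, then $z$ is constant and $e$ is Lipschitz on each step, and $e$ can only jump downwards, by minimality. If $h=0$, then $e(t)=\min_{t'\in[0,T]}\tilde\cE_t(z(t'))$ is Lipschitz, and $e(t+\delta)\le\tilde\cE_{t+\delta}(z(t))$. In both cases \eqref{eq.envelope} follows.

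\emph{Step 2.} New bonds are not stretched, so that
\[
\tilde\cB^A(z(t),t)=0,\qquad\tilde\cB^C(z(t),t)=\frac{\kappa^T}{2N^2}\sum_{i,j}\Psi_{ij}(t).
\]
The stretching terms contribute at most $-2c_0D(t)$ to $\mathcal R(t)$, for a constant $c_0>0$. Lemma \ref{lem.compare} bounds the twisting terms. Using Young's inequality and $\sum_c\gamma_c\le1$, we get
\begin{align*}
\mathcal R(t)&\le-2c_0D(t)+\frac C{N^2}\sum_{i,j}\int_0^\infty\rho^C\Big(a+\Lambda\sum_{c\in\cC_{ij}(r)}\gamma_c\frac{|S_c^t|}\e\Big)da\\
&\le-c_0D(t)+\frac CN\sum_i\Big(K_i(t)^2+\int_0^\infty\rho^CK_i(t-\e a)^2da\Big).
\end{align*}
We integrate in time and use Assumptions \ref{hypo.data} for the negative times. By \eqref{eq.K}, $K_i^2\le C\sqrt{1+d_i}$. Therefore
\[
\int_0^t\mathcal R\le C-c_0\int_0^tD+C\int_0^t\sqrt{1+D}\le C-\frac{c_0}2\int_0^tD .
\]
Since $\cM(t)\le e(t)+C$, Gronwall's lemma applied to \eqref{eq.envelope} ends the proof.
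\end{proof}

\section{Compactness of the filaments}\label{sec.compact}

Theorem \ref{thm.energy} does not bound the energy of a given filament uniformly in time and in $N$. We use instead
\[
\cD_i:=(K_i^0)^4+\int_0^Td_i\,dt,\qquad\text{for which}\quad\cD_i\ge1,\qquad\frac1N\sum_i\cD_i\le C .
\]
Let $\hat\rho:=\rho^A/\int\rho^A$ and define the averaged filament
\[
\bar F_i(s,t):=\int_0^\infty\hat\rho(a)F_i(s,t-\e a)\,da,\qquad s\in J .
\]
It belongs to $\cX$, and $\bar F_i(\cdot,0)=F_i^0$.

\begin{proposition}\label{prop.average}
One has $|F_i|\le C$ on $J\times(-\infty,T]$, and
\begin{equation}\label{eq.avg}
\int_0^T\Big(\|\dt\bar F_i\|_{L^2}^2+\e^{-2}\|F_i-\bar F_i\|_{L^2}^2+\|\ds^2\bar F_i\|_{L^\infty}^4+K_i^4\Big)dt\le C\cD_i .
\end{equation}
There is a set $\cN_i\subset[0,T]$, empty if $CN\le\e^{-1/10}$, such that
\begin{equation}\label{eq.bad}
|\cN_i|\le C\cD_i\,\e^{11/10},\qquad\sup_{t\in[0,T]\setminus\cN_i}\|F_i(t)-\bar F_i(t)\|_{C^1(J)}\le C\e^{3/200}.
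\end{equation}
\end{proposition}

\begin{proof}
Since $z_i$ has unit speed,
\[
|F_i(s,t)-F_i(s,r)|\le\bar v(t-r)+|z_i(s+v_ir^+,t)-z_i(s+v_ir^+,r)| .
\]
Moreover $\dt\bar F_i=\e^{-1}\int\zeta^A\hat\rho\,(F_i(t)-F_i(r))\,da$. By Jensen's inequality,
\begin{equation}\label{eq.point}
\|\dt\bar F_i(t)\|_{L^2}^2+\e^{-2}\|F_i(t)-\bar F_i(t)\|_{L^2}^2\le C(1+d_i(t)).
\end{equation}
Also $\|\ds^2\bar F_i(t)\|_{L^\infty}\le\bar K_i(t):=\int\hat\rho\,K_i(r)\,da$, and $\int_0^T(K_i^4+\bar K_i^4)\le C\cD_i$ by \eqref{eq.K}. This proves \eqref{eq.avg}.

By \eqref{eq.point} and Theorem \ref{thm.energy}, $\frac1N\sum_i\|F_i(t)\|_{L^2}^2\le C$ for every $t$. So at least one barbed end is within distance $C$ of the origin. The bound on $\cM(t)$ controls the diameter of the set of barbed ends. Hence $|F_i|\le C$ for all $i$.

Let $\cN_i:=\{t\in[0,T]:\ 1+d_i+K_i^4+\bar K_i^4>\e^{-11/10}\}$. Its measure is bounded by Chebyshev's inequality. Since $\e d_i\le CN$ and $(K_i^0)^4\le CN$, we have $1+d_i+K_i^4+\bar K_i^4\le CN/\e$, so $\cN_i$ is empty if $CN\le\e^{-1/10}$. Outside $\cN_i$, the function $u=F_i(t)-\bar F_i(t)$ satisfies $\|u\|_{L^2}\le C\e^{9/20}$ and $\|u''\|_{L^\infty}\le2\e^{-11/40}$. The interpolation inequality \eqref{eq.GN} gives \eqref{eq.bad}, because $\frac25\cdot\frac9{20}-\frac35\cdot\frac{11}{40}=\frac3{200}$.
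\end{proof}

It will be essential that $|\cN_i|$ is small compared with the lifetime $\e$, and not only small.

We now fix a sequence of solutions $z^n$, with parameters $\e_n\to0$, $h_n/\e_n\to0$ and arbitrary $N_n\ge1$. The speeds and the initial data may depend on $n$, with the same $\bar v$ and $C_0$. We often write $\e$ for $\e_n$.

\begin{proposition}\label{prop.compact}
Along a subsequence, there are measurable maps $i_n:(0,1)\to\{1,\dots,N_n\}$, taking each value on a set of measure $1/N_n$, with the following property. Write the index $\alpha$ for $i_n(\alpha)$. For a.e. $\alpha$,
\begin{equation}\label{eq.regular}
\sup_n\cD_\alpha^n<\infty,\qquad v^n_\alpha\to v_\alpha,\qquad\bar F_\alpha^n\to F_\alpha\ \text{ in }\cX .
\end{equation}
The limit satisfies Definition \ref{def.limit}\textup{(a)}. If $N_n=N$ is fixed, one can take $i_n(\alpha)=\lceil N\alpha\rceil$.
\end{proposition}

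\begin{proof}
Consider the law of $(\bar F_i^n,v_i^n,\cD_i^n,i/N_n)$ in the Polish space $\cX\times[0,\bar v]\times[0,\infty)\times[0,1]$, for $i$ uniformly distributed. The mean of $\cD_i^n$ is bounded. By Proposition \ref{prop.average} and Lemma \ref{lem.AL}, the $\bar F_i^n$ with $\cD_i^n\le\Theta$ lie in a compact subset of $\cX$ which depends only on $\Theta$. So these laws are tight, and a subsequence converges. Skorokhod's theorem \cite{Sko} realizes a narrowly convergent sequence of laws on a Polish space by random variables on $(0,1)$ that converge almost everywhere. The last component defines $i_n(\alpha)$, and \eqref{eq.regular} follows. If $N$ is fixed, then $\cD_i^n\le CN$ and we extract directly.

The constraint passes to the limit by \eqref{eq.bad}. The bounds in (a) follow from Proposition \ref{prop.average}, Theorem \ref{thm.energy}, lower semicontinuity and Fatou's lemma.
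\end{proof}

We call a label $\alpha$ \emph{regular} if \eqref{eq.regular} holds. For such a label, $F^n_\alpha\to F_\alpha$ in $L^2(J\times(0,T))$, and
\begin{equation}\label{eq.unif}
|\cN^n_\alpha|=o(\e),\qquad\sup_{t\in[0,T]\setminus\cN_\alpha^n}\|F^n_\alpha(t)-F_\alpha(t)\|_{C^1(J)}\to0 .
\end{equation}

\section{Convergence when $\e$ goes to zero}\label{sec.conv}

Fix $\xi$ and $\psi$ as in Definition \ref{def.limit}(d); constants may now depend on them. Extend $\psi(\cdot,t)$ to $\R$ by its boundary values. For a regular label $\alpha$, set
\[
\Phi^n(s,t):=\xi(t)+\int_0^s\psi\,(\ds F_\alpha^n)^\perp,\qquad s\in I-v^n_\alpha t .
\]
These functions are bounded and Lipschitz in $s$, uniformly in $n$. They converge to $\Phi$ uniformly on $J\times([0,T]\setminus\cN_\alpha^n)$. For $s\in J$ we write $\hat s:=s-v^n_\alpha(t-r^+)$, the position at time $t$ of the monomer that was at $s$ at time $r$.

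We insert $\psi(\sigma-v^n_\alpha t,t)$ and $\Phi^n(\sigma-v^n_\alpha t,t)$ in \eqref{eq.EL}, use \eqref{eq.step}, and integrate in time. Since $|\Phi^n(v_\alpha^n(t_h-t),t)-\xi(t)|\le Ch_n$, this gives
\begin{equation}\label{eq.weakn}
\Big|Y_\alpha^n+\int_0^1X_{\alpha\beta}^n\,d\beta+\int_0^Tp^n_\alpha\cdot\xi\,dt\Big|\le C\frac{h_n}{\e_n}\sqrt{\cD_\alpha^n},
\end{equation}
where
\begin{align*}
Y_\alpha^n&:=\int_0^T\!\!\int_J\Big(\ds^2F_\alpha^n\cdot(\ds F^n_\alpha)^\perp\ds\psi+\int_0^\infty\rho^A\,\frac{F_\alpha^n(\hat s,t)-F_\alpha^n(s,r)}\e\cdot\Phi^n(\hat s,t)\,da\Big)ds\,dt,\\
X_{\alpha\beta}^n&:=\int_0^T\!\!\int_0^\infty\rho^C\sum_{c\in\cC^n_{\alpha\beta}(r)}\gamma_c\Big(\kappa^S\frac{S_c^t}\e\cdot\Phi^n(\hat s_c,t)+\kappa^TW'(\varphi_c^t)\psi(\hat s_c,t)\Big)da\,dt .
\end{align*}
With $\cD_{\alpha\beta}^n:=\int_0^Td_{\alpha\beta}^n\,dt$, we have
\begin{equation}\label{eq.L2}
|Y^n_\alpha|^2\le C\cD^n_\alpha,\qquad|X_{\alpha\beta}^n|^2\le C(1+\cD_{\alpha\beta}^n),\qquad\iint\cD_{\alpha\beta}^n\,d\alpha\,d\beta\le C .
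\end{equation}

\subsection{Convergence of the bending and adhesion terms}

\begin{proposition}\label{prop.adh}
For every regular label $\alpha$,
\[
Y_\alpha^n\to Y_\alpha:=\int_0^T\!\!\int_J\big(\ds\theta_\alpha\,\ds\psi+\mu^AD_tF_\alpha\cdot\Phi\big)ds\,dt .
\]
\end{proposition}

\begin{proof}
In $L^2(J\times(0,T))$, $\ds^2F^n_\alpha$ converges weakly by \eqref{eq.avg} and $\ds F^n_\alpha$ converges strongly by \eqref{eq.unif}. This handles the bending term.

The function $u_n(s,a,t):=(F_\alpha^n(\hat s,t)-F_\alpha^n(s,r))/\e$ is bounded in $L^2(\rho^A\,ds\,da\,dt)$, and $\Phi^n(\hat s,t)\to\Phi(s,t)$ strongly in this space. As in \cite{Mil}, we transpose the delay. For $\phi\in C_c^\infty((-L,0)\times(0,\infty)\times(0,T))$ and large $n$,
\[
\int u_n\phi=\int F_\alpha^n(s,t)\,\frac{\phi(s+v^n_\alpha\e a,a,t)-\phi(s,a,t+\e a)}\e\ \longrightarrow\ \int aF_\alpha\,(v_\alpha\ds\phi-\dt\phi).
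\]
So $u_n$ converges weakly to $aD_tF_\alpha$, and the claim follows.
\end{proof}

\subsection{Convergence of the cross-link terms}

\begin{proposition}\label{prop.cross}
Let $\alpha,\beta$ be regular labels, and consider a subsequence along which $\cD_{\alpha\beta}^n\le\Theta$. Then the branches of crossings of $(F_\alpha,F_\beta)$ with $\gamma_c>0$ are locally $H^1$ in $(0,T)$, one has $\int_0^T\sum_c\gamma_c|R_c|^2dt\le C\Theta$, and along this subsequence
\[
X_{\alpha\beta}^n\to X_{\alpha\beta}:=\int_0^T\sum_{c\in\cC_{\alpha\beta}(t)}\gamma_c\big(\mu^SR_c\cdot\Phi(s_c,t)+\mu^TW'(\varphi_c)\psi(s_c,t)\big)dt .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: weak limits.} Let $\cN^n:=\cN_\alpha^n\cup\cN_\beta^n$ and
\[
\cG_n:=\{(a,t):\ a\le\e^{-1/2},\ t\notin\cN^n,\ t-\e a\notin\cN^n\}.
\]
The measure of its complement for $\rho^Cda\,dt$ tends to zero. Uniformly on $\cG_n$, the pair $(F_\alpha^n,F_\beta^n)$, taken at time $t$ or at time $r$, converges in $C^1$ to $(F_\alpha(t),F_\beta(t))$. On $[0,\infty)\times[0,T]\times J^2$, define the measures
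\[
\nu_n:=\rho^C(a)\,da\,dt\;\Gamma\big(F_\alpha^n(r),F_\beta^n(r)\big)(dc),\qquad\nu:=\rho^C(a)\,da\,dt\;\Gamma\big(F_\alpha(t),F_\beta(t)\big)(dc).
\]
By Lemma \ref{lem.cont} and dominated convergence, $\nu_n\to\nu$ narrowly.

The function $u_n(a,t,c):=S_c^t/\e$ satisfies $\int|u_n|^2d\nu_n\le\Theta$. By the Cauchy--Schwarz inequality, the measures $u_n\nu_n$ are bounded and tight, and any narrow limit acts on a test function $\phi$ with norm at most $\sqrt\Theta\,\|\phi\|_{L^2(\nu)}$. Hence, after a further extraction, $u_n\nu_n\to u\nu$ with $\int|u|^2d\nu\le\Theta$ (compare \cite[Theorem 5.4.4]{AGS}). The part of $u_n\nu_n$ outside $\cG_n$ tends to zero in total variation.

Uniformly on $\cG_n$, we may replace $\Phi^n(\hat s_c,t)$ by $\Phi(s_c,t)$, $\psi(\hat s_c,t)$ by $\psi(s_c,t)$, and $W'(\varphi_c^t)$ by $W'(\theta_\alpha(s_c,t)-\theta_\beta(s'_c,t))$. These are bounded continuous functions of $(t,c)$. Therefore
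\[
X^n_{\alpha\beta}\to\int\big(\kappa^Su\cdot\Phi(s_c,t)+\kappa^TW'(\varphi_c)\psi(s_c,t)\big)d\nu .
\]
It remains to prove that the branches are $H^1$ and that $u=aR_c$ holds $\nu$-almost everywhere. This gives the bound on $R_c$, and shows that the limit does not depend on the extraction.

\emph{Step 2: localization.} Let $c_0$ be a crossing of positive rate at a time $t_0\in(0,T)$. Lemma \ref{lem.cont} and \eqref{eq.unif} provide a disc $Q$ centred at $c_0$, a compact interval $U\subset(0,T)$ with $t_0$ in its interior, and $\gamma_*>0$, such that the following holds.
\begin{itemize}
\item For $t\in U$, the limit pair has exactly one crossing $c(t)$ in $Q$. It is interior to $Q$ and continuous in $t$, and its rate is $\gamma(t)\geq2\gamma_*$.
\item For large $n$ and $t\in U\setminus\cN^n$, the pair $(F_\alpha^n,F_\beta^n)$ has exactly one crossing $c_n(t)$ in $Q$, of rate $\gamma_n(t)\ge\gamma_*$. Moreover $c_n-c\to0$ and $\gamma_n-\gamma\to0$ uniformly.
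\end{itemize}
For $t\in U\cap\cN^n$ we put $c_n(t):=c(t)$. In material coordinates the crossings are
\[
y_n(t):=c_n(t)+t\,(v_\alpha^n,v_\beta^n),\qquad y(t):=c(t)+t\,(v_\alpha,v_\beta),
\]
and $y_n\to y$ uniformly on $U$. Fix $a_1>0$ and an open interval $U'\ni t_0$ whose closure is interior to $U$. On $O:=(0,a_1)\times U'$, define for large $n$
\[
q_n(a,t):=\frac{y_n(t)-y_n(t-\e a)}\e .
\]
Transposing the difference on a test function shows that $q_n\to a\dot y$ in the sense of distributions.

\emph{Step 3: identification.} Let $(a,t)\in O\cap\cG_n$, and let $H_n$ be the map $H$ of the pair $(F_\alpha^n(t),F_\beta^n(t))$. It vanishes at $c_n(t)$. Its value at $y_n(r)-t(v_\alpha^n,v_\beta^n)=c_n(t)-\e q_n$ is the elongation of the link created at $c_n(r)$. Thus
\begin{equation}\label{eq.slide}
u_n(a,t,c_n(r))=-\bH_n(a,t)\,q_n(a,t),
\end{equation}
where $\bH_n$ is the mean of $\nabla H_n$ on the segment joining these two points. Uniformly on $O\cap\cG_n$, $\bH_n$ converges to the matrix $\bH(t)$ with columns $\ds F_\alpha(s(t),t)$ and $-\ds F_\beta(s'(t),t)$. This matrix has a bounded inverse on $U$.

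Since $\rho^C(a)\gamma_n(r)\ge\rho^C(a_1)\gamma_*$ on $O\cap\cG_n$, the identity \eqref{eq.slide} shows that $q_n\mathbf 1_{\cG_n}$ is bounded in $L^2(O)$. On the rest of $O$ we only know that $|q_n|\le C/\e$. But by \eqref{eq.unif},
\[
\int_{O\setminus\cG_n}|q_n|\le\frac C\e\,2a_1|\cN^n|\to0 .
\]
Hence $y\in H^1(U')$, and $q_n\mathbf 1_{\cG_n}\to a\dot y$ weakly in $L^2(O)$. Let $\phi$ be continuous with compact support in $O\times\operatorname{int}Q$. By \eqref{eq.slide},
\begin{align*}
\int\phi\,u\,d\nu&=-\lim_n\int_{O\cap\cG_n}\rho^C(a)\gamma_n(r)\,\phi(a,t,c_n(r))\,\bH_nq_n\,da\,dt\\
&=-\int_O\rho^C(a)\gamma(t)\,\phi(a,t,c(t))\,a\,\bH(t)\dot y(t)\,da\,dt .
\end{align*}
By \eqref{eq.R}, $-\bH\dot y=R_c$. So $u=aR_c$ holds $\nu$-a.e. on $O\times\operatorname{int}Q$. Countably many such sets cover a set of full $\nu$-measure, which ends the proof.
\end{proof}

\begin{corollary}\label{cor.cross}
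The limit satisfies Definition \ref{def.limit}\textup{(b)}, and $X^n\to X$ in $L^1((0,1)^2)$.
\end{corollary}

\begin{proof}
By \eqref{eq.L2} and Fatou's lemma, $\liminf_n\cD_{\alpha\beta}^n$ is integrable. Proposition \ref{prop.cross} then gives (b). For each $\Theta$ it also shows that $(X^n_{\alpha\beta}-X_{\alpha\beta})\mathbf 1_{\{\cD^n_{\alpha\beta}\le\Theta\}}\to0$ almost everywhere. The set $\{\cD^n_{\alpha\beta}>\Theta\}$ has measure at most $C/\Theta$, so $X^n\to X$ in measure. Since $X^n$ is bounded in $L^2$, it converges in $L^1$.
\end{proof}

\subsection{Convergence of the membrane force and the limit problem}

\begin{proposition}\label{prop.membrane}
Along a subsequence, $p^n\to p$ weakly in $L^2((0,1)\times(0,T))$, and Definition \ref{def.limit}\textup{(c)} holds.
\end{proposition}

\begin{proof}
The bound on $p^n$ comes from Lemma \ref{lem.EL} and Theorem \ref{thm.energy}. We have $|x_\alpha^n(t)-F_\alpha^n(0,t)|\le\bar vh_n$. By \eqref{eq.unif} and the uniform bound on $F^n$, the functions $x^n$ converge strongly in $L^2((0,1)\times(0,T))$ to $x_\alpha(t):=F_\alpha(0,t)$.

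Let $y\in L^2((0,1);\R^2)$. Replacing $y$ by its means on the sets $\{i_n=i\}$ does not increase $\cM(y)$ and does not change $\langle p^n(t),y\rangle$. So Lemma \ref{lem.EL} gives
\[
\cM(y)\ge\cM(x^n(t))+\langle p^n(t),y-x^n(t)\rangle .
\]
We integrate over a measurable set of times and pass to the limit, using the lower semicontinuity of $\cM$. We obtain $\cM(y)\ge\cM(x(t))+\langle p(t),y-x(t)\rangle$ for a.e. $t$. The epigraph of $\cM$ is separable, so the exceptional set of times can be chosen independently of $y$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm.main}
Let $T>0$, and let Assumptions \ref{hypo.bonds} and \ref{hypo.data} hold, with $C_0$ and $\bar v$ independent of $n$. Let $z^n$ be solutions with $N_n\ge1$ filaments, lifetime $\e_n\to0$ and step $h_n\ge0$, where $h_n/\e_n\to0$. Then there are a subsequence, maps $i_n:(0,1)\to\{1,\dots,N_n\}$ taking each value on a set of measure $1/N_n$, and a weak solution $(F,v,p)$ of \eqref{eq.limit}, such that for a.e. $\alpha$
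\begin{gather*}
v^n_{i_n(\alpha)}\to v_\alpha,\qquad F^{n,0}_{i_n(\alpha)}\to F_\alpha(\cdot,0)\ \text{ in }C^1(J),\\
\sup_{t\in[0,T]\setminus\cN_\alpha^n}\big\|F^n_{i_n(\alpha)}(t)-F_\alpha(t)\big\|_{C^1(J)}\to0,\qquad\text{where }\ |\cN_\alpha^n|=O(\e_n^{11/10}).
\end{gather*}
If $N_n=o(\e_n^{-1/10})$, the sets $\cN^n_\alpha$ are empty for large $n$. If $N_n=N$ is fixed, one can take $i_n(\alpha)=\lceil N\alpha\rceil$, and the limit is a network of $N$ filaments.
\end{theorem}

\begin{proof}
The convergences follow from Propositions \ref{prop.average} and \ref{prop.compact}. Properties (a), (b) and (c) of Definition \ref{def.limit} were proved in Proposition \ref{prop.compact}, Corollary \ref{cor.cross} and Proposition \ref{prop.membrane}.

To prove (d), fix $(\xi,\psi)$ and view each term of \eqref{eq.weakn} as a function of $\alpha$. By Proposition \ref{prop.adh} and \eqref{eq.L2}, $Y^n\to Y$ in $L^1(0,1)$. The second term converges in $L^1(0,1)$ by Corollary \ref{cor.cross}, the third one converges weakly, and the right hand side tends to zero in $L^1(0,1)$. Hence \eqref{eq.weak} holds for a.e. $\alpha$. We apply this to a countable family of pairs $(\xi,\psi)$ that is dense in $C^1$. By (a) and (b), for a.e. $\alpha$ the left hand side of \eqref{eq.weak} is continuous with respect to $(\xi,\psi)$, and (d) follows.
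\end{proof}

\begin{corollary}\label{cor.exist}
Let $\alpha\mapsto(F_\alpha^0,v_\alpha^0)\in C^1(J;\R^2)\times[0,\bar v]$ be measurable and bounded, with $|\ds F^0_\alpha|=1$ and $\int_0^1\|\ds^2F_\alpha^0\|_{L^\infty}^4d\alpha<\infty$. For every $T>0$ there is a weak solution of \eqref{eq.limit} on $[0,T]$ such that $(F_\alpha(\cdot,0),v_\alpha)$ has the same distribution as $(F_\alpha^0,v^0_\alpha)$.
\end{corollary}

\begin{proof}
Draw a sequence of independent samples from this distribution, and let the first $n$ of them form the $n$-th network. By the law of large numbers, almost surely the empirical laws converge and Assumptions \ref{hypo.data} hold with a constant independent of $n$. Take $\e_n=1/n$ and $h_n=\e_n^2$, and apply Proposition \ref{prop.exist} and Theorem \ref{thm.main}.
\end{proof}

The initial data are attained as a distribution of curves. We do not exclude that filaments with the same initial curve separate later. It remains to recover the multiplier.

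\begin{proposition}\label{prop.strong}
For a weak solution, for a.e. $\alpha$ and a.e. $t$, there is $\lambda_\alpha(\cdot,t)\in BV(J)$ such that the first equation of \eqref{eq.limit} holds in the sense of distributions on $(-L,0)$, together with the boundary conditions.
\end{proposition}

\begin{proof}
Testing \eqref{eq.weak} with products of functions of $s$ and of $t$, we find that for a.e. $t$ the curve $F_\alpha(\cdot,t)$ satisfies the hypothesis of Lemma \ref{lem.moment} on $J$, with
\[
f=\mu^AD_tF_\alpha\,ds+\mu^S\int_0^1\sum_c\gamma_cR_c\,\delta_{s_c}d\beta+p_\alpha\delta_0,\qquad m=\mu^T\int_0^1\sum_c\gamma_cW'(\varphi_c)\,\delta_{s_c}d\beta .
\]
Thus $\ds\theta_\alpha=\mathsf m-M$ has bounded variation. It vanishes at both ends, since $m$ is supported in $J_0$. With $\tau=\ds F_\alpha$, we have $\ds^2\theta_\alpha=m-\mathsf f\cdot\tau^\perp$, and
\[
\ds^3F_\alpha=\ds^2\theta_\alpha\,\tau^\perp-(\ds\theta_\alpha)^2\tau=m\tau^\perp-\mathsf f+\lambda_\alpha\tau,\qquad\lambda_\alpha:=\mathsf f\cdot\tau-(\ds\theta_\alpha)^2 .
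\]
One more derivative gives the equation. The remaining boundary conditions are $\mathsf f(-L^+)=0$ and $\mathsf f(0^-)=-p_\alpha$.
\end{proof}

\appendix
\section{Interpolation and compactness}

Let $u\in W^{2,\infty}(J)$. On a subinterval of length $l\le L$, comparison with an affine function gives
\[
\|u\|_{L^\infty}+l\|u'\|_{L^\infty}\le C\big(l^{-1/2}\|u\|_{L^2}+l^2\|u''\|_{L^\infty}\big).
\]
Optimizing in $l$ yields the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq.GN}
\|u\|_{C^1(J)}\le C\big(\|u\|_{L^2}^{2/5}\|u''\|_{L^\infty}^{3/5}+\|u\|_{L^2}\big).
\end{equation}

\begin{lemma}\label{lem.AL}
For every $\Theta$, the set of $G\in\cX$ such that
\[
\|G\|_{L^\infty}+\|\dt G\|_{L^2(0,T;L^2)}+\|\ds^2G\|_{L^4(0,T;L^\infty)}\le\Theta
\]
is relatively compact in $\cX$.
\end{lemma}

\begin{proof}
Let $G_U$ be the mean of $G$ over a time interval $U$ of length $\delta$. Then $\|\ds^2G_U\|_{L^\infty}\le\Theta\delta^{-1/4}$. If $U'\subset U$ has length $\delta/2$, then $\|G_U-G_{U'}\|_{L^2}\le\Theta\delta^{1/2}$, and \eqref{eq.GN} gives
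\[
\|G_U-G_{U'}\|_{C^1}\le C\Theta\,\delta^{1/5-3/20}=C\Theta\,\delta^{1/20}.
\]
Summing over nested intervals that shrink to $t\in U$, we obtain $\|G(t)-G_U\|_{C^1}\le C\Theta\delta^{1/20}$. So the set is equicontinuous with values in $C^1(J)$. For every $\delta$, its values are within $C\Theta\delta^{1/20}$ of a bounded subset of $W^{2,\infty}(J)$, hence they form a totally bounded subset of $C^1(J)$. The Arzel\`a--Ascoli theorem applies.
\end{proof}

\end{document}
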